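\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dav}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}
\title{Phase Locking and Broken Symmetry in Bilayer Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a single bilayer with both intralayer $d$-wave pairing and
interlayer pairing, keeping all thermal fluctuations of the two phases.
Mean field theory gives an orthorhombic $d+s$ state or a time reversal
breaking $d+is$ state, according to the sign of a small phase locking
energy. We prove that the corresponding symmetry is spontaneously broken,
however small this energy, at all temperatures below the lower of the
Kosterlitz-Thouless temperatures of the uncoupled components. This bound is
exact in the limit of weak locking. The proof combines the recently derived
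critical exponent of the XY model with a new criterion: if the correlation
of the relative phase decays no faster than $r^{-\eta}$ with $\eta<1$, any
further cooling produces long range order. The criterion also excludes, at
every locking strength, a floating phase with Kosterlitz-Thouless exponents.
\end{abstract}
\maketitle

Several layered superconductors are now thought to have two competing order
parameters of different symmetry. In the bilayer nickelates, interlayer
pairing competes with intralayer $d_{x^2-y^2}$ pairing \cite{Roy}. In
cuprate sheets twisted by $45^\circ$, the two $d$-wave amplitudes are
predicted to lock at a relative phase $\pm\pi/2$ \cite{Can}, and Josephson
measurements have been interpreted in this way \cite{Zhao}. An early analysis
of this situation is due to Kuboki and Lee \cite{KL}, who coupled an
intralayer amplitude $\Delta_\|$ and an interlayer amplitude $\Delta_\perp$
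to the lattice strain. In mean field theory they found a $d+s$ state with a
spontaneous orthorhombic distortion when the strain coupling is strong
enough, and a $d+is$ state otherwise. However, the energy which selects the
relative phase is small, and in a single bilayer neither order parameter has
long range order at $T>0$. In this paper we prove that the discrete symmetry
is broken nevertheless, and we determine the transition temperature exactly
in the limit of weak locking.

The phase fluctuations are described by two XY models with a second order
Josephson coupling. This model has been studied by renormalization group
\cite{GK,Zeng}, tensor network \cite{SZ} and duality \cite{HY} methods, with
differing conclusions about the sequence of transitions. How and Yip
\cite{HY} argued that the Ising transition should join the
Kosterlitz-Thouless (KT) transition of the weaker component as the coupling
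is removed. The closest rigorous work is that of Yuan \cite{Yuan}. For equal
stiffnesses and infinite locking, he showed on any lattice that the Ising
correlation bounds the correlation of the total phase from above. In two
dimensions the latter tends to zero, so his inequality does not establish
Ising order. Here we obtain long range order, for any nonzero locking and for
unequal stiffnesses.

We divide the bilayer into cells $x\in\mathbb Z^2$ and freeze the amplitudes.
Let $\theta_x$ and $\phi_x$ be the phases of $\Delta_\|$ and $\Delta_\perp$,
and put $\psi_x=\theta_x-\phi_x$ and $D=|\Delta_\|\Delta_\perp|$. The phase
and strain dependent part of the free energy of Ref.~\cite{KL} is, per cell,
\[
2d_2D^2\cos2\psi_x+2\alpha D\epsilon_x\cos\psi_x
+\tfrac12\kappa\epsilon_x^2 .
\]
We add stiffnesses $\rho_1,\rho_2>0$ and integrate out the local strain
$\epsilon_x$. This leaves the weight $e^{-H}$, where
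\begin{align}
-H={}&\sum_{\langle xy\rangle}\big[J_1\cos(\theta_x-\theta_y)
+J_2\cos(\phi_x-\phi_y)\big]\nonumber\\
&+K\sum_x\cos2\psi_x , \label{model}
\end{align}
with $J_i=\rho_i/T$ and $K=(\alpha^2/\kappa-2d_2)D^2/T$. The mean strain is
$-(2\alpha D/\kappa)\av{\cos\psi_x}$. All our statements concern
Eq.~(\ref{model}). It contains spin waves, vortices and domain walls, but
omits amplitude fluctuations, magnetic fields, long range elastic forces and
mixed gradient terms.

The weight is invariant under $\phi\to\phi+\pi$, which exchanges $d+s$ and
$d-s$. The shift $\phi\to\phi+\pi/2$ reverses $K$ and turns $\cos\psi$ into
$\sin\psi$. We may therefore take $K\ge0$: each statement about orthorhombic
order is also one about $d\pm is$ order at $-K$.

Write $|x|=\max(|x_1|,|x_2|)$ and $\Lambda_n=\{|x|\le n\}$. Let $M_n$ be
$\av{\cos\psi_0}$ in $\Lambda_n$ with $\theta=\phi=0$ outside. We call the
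limit $n\to\infty$ the aligned state, and $M=\lim M_n$ is the spontaneous
order parameter. We also write
\[
C_{ab}=\av{\cos\psi_a\cos\psi_b},
\]
and denote by $C(a-b)$ its infinite volume limit with free boundaries.

We need two facts about the correlation $G(x)$ of a single XY model with
coupling $J$, in the infinite volume limit with free boundaries. Below the KT
coupling $J_c$ it decays exponentially \cite{vEL}. At $J_c$, a recent
preprint \cite{OAI} proves that
\begin{equation}
G(x)=|x|^{-1/4+o(1)}. \label{quarter}
\end{equation}
This is stated there along an axis, and extends to all directions by
$G(2|x|e_1)\le G(x)\le G(|x|e_1)$ \cite{MMS,vEL}. The KT temperatures of the
uncoupled components are $T_i=\rho_i/J_c$. We have three results.

(1) {\em Slow decay implies order.} Suppose that at some couplings
$(J_1,J_2,K)$, with $K\ge0$,
\[
C(x)\ge c_0(1+|x|)^{-\eta}\quad\text{for all }x,
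\]
where $c_0>0$ and $0<\eta<1$. Then for all $j,k\in(0,1]$ the model at
$(J_1+j,J_2+j,K+k)$ has $\inf_xC(x)>0$ and
\begin{equation}
M\ge c\,k^{\eta/(4-4\eta)}, \label{Mbound}
\end{equation}
where $c>0$ depends only on $c_0$, $\eta$ and $j$.

(2) {\em The transition temperature.} If $J_1,J_2>J_c$, then $\inf_xC(x)>0$
and $M>0$ for every $K>0$. Moreover $M\ge c\,K^{1/4+\delta}$ for $K\le1$ and
any $\delta>0$, with $c=c(J_1,J_2,\delta)>0$. If instead
$\min(J_1,J_2)<J_c$, then $M=0$ and $C$ decays exponentially for all small
$K$. Hence the temperature $T_I$ below which $M>0$ satisfies
\begin{equation}
T_I\ge\min(T_1,T_2) \label{TI}
\end{equation}
whenever $\alpha^2/\kappa\ne2d_2$, and $T_I\to\min(T_1,T_2)$ as
$\alpha^2/\kappa\to2d_2$.

(3) {\em No floating KT phase.} Let $K>0$ be arbitrary, and let
$G_1=\av{\cos(\theta_0-\theta_x)}$ and $G_2=\av{\cos(\phi_0-\phi_x)}$ be the
free boundary correlations of the coupled model. If both are at least
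$|x|^{-1/4-o(1)}$ at some temperature, then $M>0$ at all lower temperatures.
For $J_1=J_2$, any exponent below $1/2$ may replace $1/4$.

Equation (\ref{quarter}) is needed only for the ordered half of result (2).
The threshold $\eta=1$ and the exponent in Eq.~(\ref{Mbound}) are those
expected from scaling \cite{JKKN}. For a Gaussian phase, $\cos2\psi$ has
dimension $2\eta$, so that locking sets in at the length
\begin{equation}
\xi=k^{-1/(2-2\eta)} \label{xi}
\end{equation}
and $M^2\sim\xi^{-\eta}$. The proof does not assume Gaussian behavior.

We start from Ginibre's duplicate variables \cite{Ginibre}. Consider finitely
many phases $\vartheta$ with weight $\exp\sum_At_A\cos A$, where each $A$ is
an integer combination of the phases and $t_A\ge0$. We call such a weight
ferromagnetic. Take an independent copy $\vartheta'$, denote the joint
average by $\dav{\cdot}$, and substitute $\vartheta=u-v$, $\vartheta'=u+v$.
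This preserves the uniform measure, and
\begin{align}
\cos A+\cos A'&=2\cos A(u)\cos A(v),\nonumber\\
\cos A-\cos A'&=2\sin A(u)\sin A(v). \label{dup}
\end{align}
The joint weight is $\exp\sum2t_A\cos A(u)\cos A(v)$. Expanding it shows that
\[
(F_1,F_2)=\dav{F_1(u)F_2(v)}
\]
is a symmetric, positive semidefinite form on real functions. With
$\|F\|^2=(F,F)$ we have $\av{\cos A}=\|\cos A\|^2$, and the covariance of
$\cos A$ and $\cos B$ is $2\|\sin A\sin B\|^2$. Thus every $\av{\cos A}$ is
nonnegative, and it cannot decrease when a coupling is raised or a phase is
pinned to zero. The same holds for $C_{ab}$, which is the mean of
$\av{\cos(\psi_a\pm\psi_b)}$. This monotonicity gives the existence and
translation invariance of the limits above.

If $|a-b|\ge2n+2$, we may pin all phases outside $a+\Lambda_n$ and
$b+\Lambda_n$. The two boxes become independent, with $\av{\sin\psi}=0$ in
each, so that
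\begin{equation}
\av{\cos(\psi_a\pm\psi_b)}\le M_n^2,\qquad
\limsup_{|x|\to\infty}C(x)\le M^2. \label{pin}
\end{equation}
The first bound also holds in the aligned state, where $C_{ab}\ge M^2$. There
both averages tend to $M^2$, and $\av{\sin\psi_a\sin\psi_b}\to0$. Thus $M>0$
describes a $d+s$ state with no long range order in the imaginary component.

The first step towards result (1) is to find how much $C_{ab}$ gains when one
bond is strengthened. For a bond $e=(x,y)$ put $A_1=\theta_y-\theta_x$,
$A_2=\phi_x-\phi_y$ and $A_3=2\psi_x$, and let
\[
V_e=\sum_{i=1}^3t_i\cos A_i,\qquad (t_1,t_2,t_3)=(j,j,k/2).
\]
Take any ferromagnetic weight which is invariant under $\phi\to\phi+\pi$, and
let $\delta_eC_{ab}$ be the change in $C_{ab}$ when the weight is multiplied
by $\exp V_e$. We claim that
\begin{equation}
\delta_eC_{ab}\ge\frac{j^2\sqrt k}{50}\,|X_e|,\quad
X_e=C_{ax}C_{by}-C_{ay}C_{bx}, \label{local}
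\end{equation}
where $X_e$ is evaluated before the change.

Write $c_z=\cos\psi_z$, $s_z=\sin\psi_z$, $V=V_e$ and $O=c_ac_b$. Then
\[
\av{e^V}\,\delta_eC_{ab}=\tfrac12\dav{(O-O')(e^V-e^{V'})}.
\]
By Eq.~(\ref{dup}),
\begin{align*}
O-O'&=2\Phi(u)\Phi(v)+2\tilde\Phi(u)\tilde\Phi(v),\\
e^V-e^{V'}&=2\sum_Qb_Q\,Q(u)Q(v),
\end{align*}
where $\Phi=c_as_b$ and $\tilde\Phi=s_ac_b$. The sum runs over the monomials
$Q=\prod_i\cos^{p_i}\!A_i\,\sin^{q_i}\!A_i$ with $\sum q_i$ odd, and
$b_Q=\prod_it_i^{p_i+q_i}/(p_i!\,q_i!)$. Every term is a squared norm, so
\[
\av{e^V}\,\delta_eC_{ab}\ge2\sum_Qb_Q\|\Phi Q\|^2 .
\]
Now $S_-=\sin(\psi_y-\psi_x)=\sin(A_1+A_2)$ is a sum of two of these
monomials, each with $b_Q=j^2$. Likewise
$S_+=\sin(\psi_y+\psi_x)=\sin(A_1+A_2+A_3)$ is a signed sum of four others,
each with $b_Q=j^2k/2$. Keeping these six terms and using the Schwarz
inequality, we find
\begin{align}
\av{e^V}\,\delta_eC_{ab}
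&\ge j^2\|\Phi S_-\|^2+\tfrac14j^2k\|\Phi S_+\|^2\nonumber\\
&\ge j^2\sqrt k\,|(\Phi S_-,\Phi S_+)|. \label{six}
\end{align}
Since $S_\pm=c_xs_y\pm s_xc_y$, the scalar product equals
$\|\Phi c_xs_y\|^2-\|\Phi s_xc_y\|^2$. In the original variables,
\begin{align*}
&16\|\Phi c_xs_y\|^2\\
&\quad=\dav{(c_a+c_a')(c_b-c_b')(c_x+c_x')(c_y-c_y')}\\
&\quad=2\big[\av{c_ac_bc_xc_y}-C_{ab}C_{xy}+X_e\big],
\end{align*}
because averages of an odd number of $c$'s vanish. Exchanging $x$ and $y$
only reverses $X_e$, so the scalar product is $X_e/4$. With
$4\av{e^V}\le4e^{5/2}<50$, Eq.~(\ref{local}) follows.

The combination $X_e$ is familiar from Lebowitz's inequality for Ising spins
\cite{Leb}. Lebowitz and Pfister summed such terms across an interface to
bound the surface tension \cite{LP,Gun}, and we borrow this idea in the next
step. Their inequality would require a coupling $\cos\psi_x\cos\psi_y$, which
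Eq.~(\ref{model}) lacks. Equation (\ref{six}) replaces it by a finite change
in the couplings which are present.

The second step is to add up the gains. Suppose that $C(x)\ge g(|x|)$ at
$(J_1,J_2,K)$, with $g$ positive and nonincreasing, and let $C^*$ be the
correlation at $(J_1+j,J_2+j,K+k)$. We claim that, for $|a-b|=R\ge1$,
\begin{equation}
C^*(a-b)\ge10^{-8}j^2\sqrt k\,\gamma,\quad
\gamma=\min_{1\le n\le R}n\,g(2n)^2. \label{step}
\end{equation}
Since $\gamma\le1$, we may assume $C^*(a-b)<1/6$.

Choose a free box which contains all sites within $4R$ of $a$. Take it so
large that, at the original couplings, $C_{zx}\ge g(|z-x|)/2$ for $z=a,b$ and
$|z-x|\le2R$. Orient the bonds upwards and to the right. Select each bond
independently with probability $p$, and multiply the weight by $\exp V_e$ for
each $e$ in the selected set $\omega$. Each site is the tail of at most two
bonds, so the resulting correlation $C^\omega$ lies between the original one
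in the box and $C^*$. Let $E$ denote the average over $\omega$. Russo's
formula \cite{Russo} and Eq.~(\ref{local}) give
\begin{align}
\frac{d}{dp}E\,C^\omega_{ab}
&=\frac1{1-p}\,E\sum_{e\notin\omega}\delta_eC^\omega_{ab}\nonumber\\
&\ge\frac{j^2\sqrt k}{50}\,E\sum_{e\notin\omega}|X_e^\omega| . \label{russo}
\end{align}

For fixed $\omega$ define
\[
w_x=C^\omega_{ax}+C^\omega_{bx},\qquad
h_x=(C^\omega_{ax}-C^\omega_{bx})/w_x .
\]
Here $w_x>0$, since this is already true at $K=0$. Then
$X^\omega_e=\frac12w_xw_y(h_x-h_y)$. Let $\Pi_t$ be the set of bonds with
exactly one end in $\{h>t\}$. A bond belongs to $\Pi_t$ for a range of $t$ of
length $|h_x-h_y|$, so
\begin{equation}
\sum_{e\notin\omega}|X^\omega_e|\ge\frac12\int_{-1/2}^{1/2}dt
\sum_{e\in\Pi_t\setminus\omega}w_xw_y . \label{coarea}
\end{equation}
We have $C^\omega_{aa},C^\omega_{bb}\ge1/2>3C^\omega_{ab}$, and hence
$h_a>1/2$ and $h_b<-1/2$. Every $\Pi_t$ in Eq.~(\ref{coarea}) therefore
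separates $a$ from $b$.

Fix a path $\Gamma$ of at most $2R$ bonds from $a$ to $b$, lying within $R$
of $a$. On the dual lattice, with the exterior counted as one face, $\Pi_t$
decomposes into simple contours. One of them crosses $\Gamma$ an odd number
of times. If it has $n\le R$ bonds, it surrounds $a$ or $b$, and the ends of
its bonds lie within $n$ of that point. If it is longer, we keep $n=R$
consecutive bonds starting on $\Gamma$, whose ends lie within $2R$ of $a$. In
either case $\Pi_t$ contains a string of $n\le R$ bonds on which
$w_xw_y\ge g(2n)^2/4$.

A Peierls count shows that $\omega$ is unlikely to cover much of any such
string. There are at most $2n3^{n-1}$ contours of length $n$ around $a$ or
$b$, and at most $4R3^{R-1}$ strings of the second kind. A given string has
more than half its bonds in $\omega$ with probability at most $2^np^{n/2}$.
For $p\le10^{-4}$, the probability that this happens for any of them is at
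most $\sum_n2n(0.06)^n<1/2$. When it does not happen, the inner sum in
Eq.~(\ref{coarea}) is at least $\gamma/8$ for every $t$. Thus
$E\sum_{e\notin\omega}|X^\omega_e|\ge\gamma/32$. Integrating
Eq.~(\ref{russo}) from $p=0$ to $10^{-4}$ proves Eq.~(\ref{step}).

The third step is an iteration. Equation (\ref{step}) turns a decay exponent
$s$ into
\[
s'=\max(0,2s-1),
\]
and any $s<1$ reaches zero after finitely many steps. To follow the
dependence on $k$, suppose first that $1/2\le\eta<1$. With $\xi$ from
Eq.~(\ref{xi}) and $0\le s\le\eta$, let $g_s(0)=1$ and
\[
g_s(r)=\begin{cases}r^{-\eta},&1\le r\le\xi,\\
\xi^{-\eta}(r/\xi)^{-s},&r\ge\xi.\end{cases}
\]
Initially $C\ge\frac12c_0g_\eta$. We have $g_s(2n)\ge g_s(n)/2$ and
$\sqrt k=\xi^{\eta-1}$. Treating $n\le\xi$ and $n\ge\xi$ separately gives,
for $R\ge\xi$,
\[
\sqrt k\min_{1\le n\le R}n\,g_s(n)^2
\ge\xi^{-\eta}(R/\xi)^{-s'}=g_{s'}(R).
\]
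For $R\le\xi$ we have $g_{s'}(R)=g_s(R)$, and the old bound persists by
monotonicity. Let $N$ be the number of steps which take $\eta$ to zero, and
apply Eq.~(\ref{step}) $N$ times with increments $j/N$ and $k/N$. Each
application turns $C\ge cg_s$ into $C\ge c'g_{s'}$, with $c'>0$ independent
of $k$. At the end $C(x)\ge c\,\xi^{-\eta}$ for all $x$, and Eq.~(\ref{pin})
gives Eq.~(\ref{Mbound}).

For $\eta<1/2$, long range order follows from the case $\eta=1/2$, and only
the exponent remains. Take $g(r)=c_0(1+r)^{-\eta}$ and let $M$ refer to the
final couplings. We may assume $M^2<1/6$. Choose $\mu$ with $M^2<\mu<1/6$,
and let $L\ge1$ be the least integer with $g(L)\le6\mu$. If $L\ge2$ and $R$
is large, Eq.~(\ref{pin}) gives
\[
C^\omega_{ax}\ge\tfrac12g(L-1)>3\mu\ge3C^\omega_{bx}
\]
for $|x-a|<L$. So $h_x>1/2$ there, and likewise $h_x<-1/2$ near $b$. Contours
with $n<L$ then cannot occur in the proof of Eq.~(\ref{step}), and the
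minimum may be restricted to $n\ge L$. This gives
$\mu\ge c\sqrt kL^{1-2\eta}$, while $\mu\ge cL^{-\eta}$ by the choice of $L$.
Using the first bound if $L\ge\xi$ and the second if $L\le\xi$, we get
$\mu\ge c\,\xi^{-\eta}$. Letting $\mu$ decrease to $M^2$ completes the proof
of result (1).

The ordered half of result (2) now follows. At $(J_c,J_c,0)$ the two phases
are independent, so
\[
C(x)=\tfrac12G(x)^2=|x|^{-1/2+o(1)}.
\]
We apply result (1) with $\eta$ slightly above $1/2$, and reach larger
couplings by monotonicity. Any lower bound on $G$ with exponent less than
$1/2$ would suffice for order. At low temperature such a bound is due to
Fr\"ohlich and Spencer \cite{FS}, so a lower bound on $T_I$ which is
independent of the locking energy does not rely on Ref.~\cite{OAI}.

We next show that Eq.~(\ref{TI}) cannot be improved at weak locking. Suppose
$J_2<J_c$, the other case being symmetric, and pin $\theta=0$ everywhere.
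Then $M_n\le m_n$, where $m_n$ is $\av{\cos\phi_0}$ for a single XY model
with anisotropy $K\cos2\phi$ and with $\phi=0$ outside $\Lambda_n$. Let
$\partial$ be the set of $4(2L+1)$ outer neighbors of $\Lambda_L$. Then
$m_{n+L+1}=\av F$, where $F$ is the mean of $\cos\phi_0$ given the phases on
$\partial$. The function $F$ is odd under $\phi\to\pi-\phi$. Also
$|F|\le m_L$, since inserting phase shifts in a ferromagnetic weight cannot
increase $|\av{\cos A}|$ \cite{MMP}.

To bound $\av F$ we use the embedded cluster representation \cite{cluster}.
Write $\cos\phi_x=\sigma_xr_x$ with $\sigma_x=\pm1$ and $r_x\ge0$. Open each
bond with $\sigma_x=\sigma_y$ with probability $1-e^{-2J_2r_xr_y}$. Let
$\chi_x$ be 1 if open bonds join $x$ to the exterior of $\Lambda_{n+L+1}$,
and 0 otherwise. Reversing $\sigma$ on all sites with $\chi=0$ preserves the
measure. Therefore
\[
\av F\le m_L\sum_{x\in\partial}\av{\chi_x},\qquad
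\av{\cos\phi_x}=\av{r_x\chi_x}.
\]
Given the open bonds, $\sigma_x$ and the other phases, $\phi_x$ ranges over a
half circle. Its density is proportional to
$\prod_{\rm open}(e^{2J_2r_xr_y}-1)$, which is nondecreasing in $r_x$, times
a factor between $e^{-q}$ and $e^{q}$, where $q=K+4J_2$. The conditional mean
of $r_x$ is thus at least $(2/\pi)e^{-2q}$. Since $\av{\cos\phi_x}\le m_n$
for $x\in\partial$, we obtain
\begin{equation}
m_{n+L+1}\le\big[2\pi(2L+1)e^{2q}m_L\big]\,m_n . \label{rec}
\end{equation}
At $K=0$ the Lieb-Rivasseau inequality \cite{LR} gives
$m_L\le\sum_{|x|=L}G(x)$, which is exponentially small. We fix $L$ so that
the bracket is less than 1, and by continuity it stays so for small $K$. Then
$m_n$ decays exponentially, and so does $C$ by Eq.~(\ref{pin}). This proves
result (2).

We turn to the floating phase, in which both components would be coherent
while their relative sign is disordered. Put $A=\theta_0-\theta_x$ and
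$B=\phi_0-\phi_x$. In the duplicated system,
\begin{align*}
&\big(\cos(A+B),\cos(A-B)\big)\\
&\quad=\tfrac12\dav{\cos(A'+B)+\cos(A+B')}=G_1G_2 .
\end{align*}
The Schwarz inequality then gives
\begin{equation}
\av{\cos(A+B)}\av{\cos(A-B)}\ge\av{\cos A}^2\av{\cos B}^2 . \label{cs}
\end{equation}
This holds for any $A$ and $B$, and is the rotator form of an inequality of
Regev and Stephens-Davidowitz \cite{RSD}. The first factor decays as a power,
by the McBryan-Spencer argument \cite{McS}. Indeed, shifting both $\theta_z$
and $\phi_z$ by $i\lambda_z$ leaves $\psi$ unchanged and bounds that factor by
\[
e^{-2(\lambda_0-\lambda_x)}
\prod_{\langle yz\rangle}e^{(J_1+J_2)[\cosh(\lambda_y-\lambda_z)-1]} .
\]
For $\lambda_z=\zeta\max\{0,\ln[|x|/(1+|z|)]\}$ and small $\zeta>0$, this is
$O(|x|^{-\zeta})$. Under the hypothesis of result (3) we conclude that
$2C(x)\ge\av{\cos(A-B)}\ge|x|^{-1+\zeta-o(1)}$. Cooling raises all three
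couplings, so result (1) applies.

For $J_1=J_2$ we expand the weight in powers of
$K(\cos2\theta\cos2\phi+\sin2\theta\sin2\phi)$. This writes
$\av{\sin A\sin B}$ as a sum of squares. Hence
$\av{\cos(A-B)}\ge\av{\cos A\cos B}\ge G_1^2$, which gives the last part of
result (3). The same positivity gives $\av{\cos(A-B)}\ge\av{\cos(A+B)}$ on
any graph, and so extends Yuan's inequality for this model from $K=\infty$ to
all $K\ge0$.

The exponent assumed in result (3) is the bound which KT theory assigns to a
coherent phase \cite{NK}. We have not derived it for the coupled model, so a
phase with faster algebraic decay is not excluded above $\min(T_1,T_2)$. Nor
do we decide whether the discrete order can outlive superconductivity.

For experiment, the main consequence is that a small locking energy does not
imply a low transition temperature. If $\alpha^2/\kappa$ is tuned through
$2d_2$ below $\min(T_1,T_2)$, the model passes directly from $d+is$ order to
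orthorhombic order. Only at the point $K=0$ is the order lost, by the
Mermin-Wagner theorem. Fluctuations therefore leave the boundary found by
Kuboki and Lee exactly in place, and the distortion near it is bounded below
by a constant times $K^{1/4+\delta}$. For twisted cuprate sheets described by
Eq.~(\ref{model}), time reversal symmetry is broken at least up to the KT
temperature of an isolated sheet, however weak the second order Josephson
coupling.

Lastly, we return to the suggestion of Ref.~\cite{KL} that a pure $d$-wave
state may appear first, with a second transition at lower temperature. Let
$T_2<T<T_1$ and let $K>0$ be small. Then $M=0$, and $G_2(x)\le m_n^2$ for
$|x|\ge2n+2$, so interlayer pairs are incoherent. On the other hand
$G_1\ge G$, where $G$ is the XY correlation at $J_1$ and decays only as a
power. Lowering $J_2$ to zero and using Eq.~(\ref{cs}) with $B=A$, we also
find
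\[
\av{\cos2(\phi_0-\phi_x)}\ge[I_1(K)/I_0(K)]^2\,G(x)^4 ,
\]
where $I_0$ and $I_1$ are modified Bessel functions. This state is a
tetragonal $d$-wave superconductor in which $\Delta_\perp^2$ is coherent
although $\Delta_\perp$ is not. It is the intermediate phase seen numerically
by Song and Zhang \cite{SZ}. Since $M>0$ below $T_2$, a second transition
must occur at weak locking whenever $\rho_2<\rho_1$. It should be visible as
the onset of a lattice distortion, or of time reversal breaking, inside the
superconducting state.

\end{document}
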